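\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{calculation}[theorem]{Calculation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\op}{\mathrm{op}}
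\newcommand{\triv}{\operatorname{triv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\ax}[1]{\textup{(#1)}}
\newcommand{\axop}[1]{\textup{(#1$^{\op}$)}}

\begin{document}
\title{The $3\times3$ Lemma and the self-duality of the octahedral axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Octahedral axiom, $3\times3$ Lemma, pretriangulated category, extriangulated category, $n$-exangulated category}
\subjclass{18G80 (Primary) 18G99, 18G15 (Secondary)}

\begin{abstract}
We show that a pretriangulated category in which the $3\times3$ Lemma holds satisfies the octahedral axiom. We also show that the axioms (ET4) and (ET4$^{\op}$) of Nakaoka and Palu are equivalent in every pre-extriangulated category, and we decide which shifted octahedra can replace them. These results follow from a description of $n$-exangulated categories, for every positive integer $n$, by a self-dual Horseshoe Axiom. The same description shows that the axioms (EA1) and (EA2) imply their duals. Examples show that no mixed choice of two axioms suffices.
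\end{abstract}
\maketitle

\section*{Introduction}

The octahedral axiom is the least transparent of Verdier's axioms, and much of its use goes through a few standard consequences. Chen, Ivanov, Liu, Lu, Sosnilo and Zhang \cite{CILLSZ26} recently showed that it does not follow from the other three axioms. It therefore matters which of these consequences carry its full strength.

Several equivalent forms are known. They are phrased through mapping cones or homotopy cartesian squares, see Neeman \cite[Theorem 1.8]{Nee91}, Krause \cite[Appendix A]{Kra05} and Hubery \cite{Hub}. Obstruction-theoretic criteria were recently given in \cite{HL26} and \cite{DCM26}. The most familiar consequence, however, is Verdier's $3\times3$ Lemma \cite[Proposition 1.1.11]{BBD82}, which completes any commutative square to a grid of distinguished triangles. Whether it implies the octahedral axiom is a folklore question. We remember it being asked online, for the same statement under the name $4\times4$ Lemma, and we know of no answer in the literature. The obvious attempt is to apply the lemma to a square in which one side is an identity. This yields an octahedron with one commutativity relation missing. Using different squares, we obtain a positive answer.

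\begin{introtheorem}[See Theorem \ref{thm:tri}]\label{A}
A pretriangulated category satisfies the octahedral axiom if and only if it satisfies the $3\times3$ Lemma.
\end{introtheorem}

In particular, the $3\times3$ Lemma fails in the examples of \cite{CILLSZ26}.

For extriangulated categories the role of the octahedral axiom is played by two axioms, \ax{ET4} and \axop{ET4}, see Nakaoka--Palu \cite{NP19}. In the two motivating cases one of them is enough. For triangulated categories this follows by rotation, and for exact categories it is part of Keller's reduction of Quillen's axioms \cite[Appendix A]{Kel90}. Kong--Lin--Wang \cite{KLW21} asked when \ax{ET4} is self-dual in general. They proved that it is if inflations and deflations are both assumed to be closed under composition \cite[Theorem 1.3]{KLW21}. They also left open whether each of the shifted octahedra \ax{ET4-1}, \dots, \ax{ET4-4} implies \ax{ET4}. We settle both questions.

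\begin{introtheorem}[See Theorem \ref{thm:extri} and Proposition \ref{prop:shifted}]\label{B}
In every pre-extriangulated category the axioms \ax{ET4}, \axop{ET4} and \ax{ET4-4} are equivalent. The conjunction of \ax{ET4-1}, \ax{ET4-2} and \ax{ET4-3} is strictly weaker.
\end{introtheorem}

Both theorems come from a result on the $n$-exangulated categories of Herschend--Liu--Nakaoka \cite{HLN21}. These are exact realisations satisfying four axioms: \ax{EA1} and \axop{EA1} on compositions of inflations and deflations, and \ax{EA2} and \axop{EA2} on mapping cones and cocones. We introduce a \emph{Horseshoe Axiom} \ax{H}, which says that a degreewise split extension of two distinguished $n$-exangles is distinguished. It is modelled on Neeman's mapping cone axiom, but it needs no suspension and is self-dual. We pair it with two conditions \ax{L} and \axop{L}, which extend the exact sequences of an $n$-exangle by one term.

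\begin{introtheorem}[See Theorems \ref{thm:main} and \ref{thm:sharp}]\label{C}
Let $n\geq1$. For an exact realisation the following are equivalent.
\begin{enumerate}
\item It is $n$-exangulated.
\item It satisfies \ax{EA1} and \ax{EA2}.
\item It satisfies \axop{EA1} and \axop{EA2}.
\item It satisfies \ax{H}, \ax{L} and \axop{L}.
\end{enumerate}
No other pair among the four axioms implies \textup{(1)}.
\end{introtheorem}

For $n$-exact categories, Kvamme \cite{Kva25} proved the redundancy of one composition axiom by embedding them into exact categories. Theorem \ref{C} uses no embedding, and it makes no assumption on idempotents.

Our method comes from Klapproth's treatment of the Obscure Axiom and of compositions of inflations in \cite[Sections 2 and 3]{Kla22}. There one first enlarges a morphism by a split summand, so that the available axioms apply to it. A change of basis then gives an inflation of the form $\mat{0\\f}$, and a trivial complex is cancelled to reach $f$. We apply this enlarge-and-cancel procedure to the axioms themselves. Proposition \ref{prop:comp} follows it most closely, and uses the auxiliary inflation of \cite[Lemma 3.1]{Kla22}. In \cite{Kla22} the cancellation needs $n\geq2$ or weak idempotent completeness. Here the Horseshoe Axiom places the unwanted summand on an identity entry of a differential, so the cancellation works for $n=1$ as well. For Theorem \ref{A}, the enlargement means that we apply the $3\times3$ Lemma to squares with two split monomorphisms as sides.

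\section{Conventions and notation}

We fix an integer $n\geq1$, an additive category $\cC$ and a biadditive functor $\EE\colon\cC^{\op}\times\cC\to\mathsf{Ab}$. Elements of $\EE(C,A)$ are called \emph{extensions}.

\begin{notation}
For $\delta\in\EE(C,A)$, $a\colon A\to A'$ and $c\colon C'\to C$ we write $a\delta$ for $a_*\delta$ and $\delta c$ for $c^*\delta$. Morphisms and extensions between direct sums are written as matrices, which multiply in the usual way. A \emph{morphism of extensions} $(a,c)\colon\delta\to\rho$ is a pair with $a\delta=\rho c$.

Unless stated otherwise, a \emph{complex} $X$ is concentrated in degrees $0,\dots,n+1$ and has differentials $d^X_i\colon X_i\to X_{i+1}$. For $0\leq i\leq n$, the complex $\triv_i(A)$ consists of the identity of $A$ in degrees $i$ and $i+1$. A chain map \emph{fixes the ends} if its components in degrees $0$ and $n+1$ are identities. Two complexes are \emph{equivalent} if there are mutually inverse homotopy equivalences between them which fix the ends.
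\end{notation}

\begin{definition}[{\cite[Definitions 2.9 and 2.13]{HLN21}}]
An \emph{attached complex} $\langle X,\delta\rangle$ is a complex $X$ with an extension $\delta\in\EE(X_{n+1},X_0)$ such that $d^X_0\delta=0$ and $\delta d^X_n=0$. A morphism of attached complexes is a chain map $f$ such that $(f_0,f_{n+1})$ is a morphism of extensions. An attached complex is an \emph{$n$-exangle} if the following hold.
\begin{enumerate}
\item For $1\leq i\leq n$, the map $d^X_{i-1}$ is a weak kernel of $d^X_i$, and $d^X_i$ is a weak cokernel of $d^X_{i-1}$.
\item If $a\delta=0$, then $a$ factors through $d^X_0$. If $\delta c=0$, then $c$ factors through $d^X_n$.
\end{enumerate}
\end{definition}

\begin{definition}[{\cite[Definition 2.22]{HLN21}}]
An \emph{exact realisation} $\fs$ of $\EE$ assigns to each $\delta\in\EE(C,A)$ an equivalence class $\fs(\delta)$ of complexes with ends $A$ and $C$, subject to the conditions below. If $X\in\fs(\delta)$, we say that $X$ \emph{realises} $\delta$ and that $\langle X,\delta\rangle$ is \emph{distinguished}. We then call $X$ a \emph{conflation}, $d^X_0$ an \emph{inflation} and $d^X_n$ a \emph{deflation}.
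\begin{enumerate}
\item[(R0)] If $X$ realises $\delta$ and $Y$ realises $\rho$, then each morphism $(a,c)\colon\delta\to\rho$ has a \emph{lift}, that is, a chain map $f\colon X\to Y$ with $f_0=a$ and $f_{n+1}=c$.
\item[(R1)] Every distinguished pair $\langle X,\delta\rangle$ is an $n$-exangle.
\item[(R2)] The pairs $\langle\triv_0(A),0\rangle$ and $\langle\triv_n(A),0\rangle$ are distinguished for all $A$.
\end{enumerate}
\end{definition}

For a chain map $f\colon X\to Y$ with $f_0=1$, the \emph{mapping cone} $M^f$ is the complex
\[
X_1\xrightarrow{\mat{-d^X_1\\f_1}}X_2\oplus Y_1\longrightarrow\cdots\longrightarrow X_{n+1}\oplus Y_n\xrightarrow{\mat{f_{n+1}&d^Y_n}}Y_{n+1}
\]
whose differential in degrees $1\leq i\leq n-1$ is $\mat{-d^X_{i+1}&0\\f_{i+1}&d^Y_i}$. Dually, if $f_{n+1}=1$, there is a \emph{mapping cocone} $N^f$. Its first differential is $\mat{d^X_0\\f_0}$.

\begin{definition}[{\cite[Definition 2.32]{HLN21}}]
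An exact realisation is \emph{$n$-exangulated} if it satisfies the following axioms and their duals \axop{EA1} and \axop{EA2}.
\begin{enumerate}
\item[(EA1)] A composite of two inflations is an inflation.
\item[(EA2)] If $\langle X,\rho c\rangle$ and $\langle Y,\rho\rangle$ are distinguished, then $(1,c)$ has a lift $f$ such that $\langle M^f,d^X_0\rho\rangle$ is distinguished. Such a lift is called \emph{good}.
\end{enumerate}
\end{definition}

\begin{setup}\label{setup}
Let $\fs$ be an exact realisation of $\EE$. We assume none of the four axioms unless we say so.
\end{setup}

Setup \ref{setup} is preserved by passing to $\cC^{\op}$ and reversing the degrees of complexes. This exchanges inflations with deflations and cones with cocones. Hence each statement below has a dual.

\section{Trivial summands}

Recall Setup \ref{setup}. We need to add and cancel summands before any of the four axioms is available. The next two lemmas are variants of results in \cite[Sections 2 and 3]{HLN21}. We include proofs to make clear which hypotheses are used.

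\begin{lemma}\label{lem:five}
Let $\langle X,\delta\rangle$ be an $n$-exangle and let $\varphi\colon X\to Y$ be a chain map which fixes the ends. Suppose that
\begin{enumerate}
\item[\textup{(a)}] $\delta d^Y_n=0$, and $d^Y_{i-1}$ is a weak kernel of $d^Y_i$ for $1\leq i\leq n$;
\item[\textup{(b)}] $d^X_0$ factors through $d^Y_0$.
\end{enumerate}
Then $X$ and $Y$ are equivalent. Both conditions hold if $\langle Y,\delta\rangle$ is an $n$-exangle.
\end{lemma}

\begin{proof}
Delete degrees $0$ and $n+1$ from $X$ and $Y$, and let $\varphi^\circ$ be the induced chain map. Its cone is
\[
K\colon\qquad X_1\longrightarrow X_2\oplus Y_1\longrightarrow\cdots\longrightarrow X_n\oplus Y_{n-1}\longrightarrow Y_n,
\]
placed in degrees $0,\dots,n$, with the same signs as in $M^f$. For $n=1$ it is the morphism $\varphi_1$.

We first show that, for $1\leq i\leq n$, each morphism $T\to K_i$ killed by $d^K_i$ factors through $d^K_{i-1}$. Let $i=n$ and $y\colon T\to Y_n$. As $\delta d^Y_ny=0$, we have $d^Y_ny=d^X_nx'$ for some $x'$. By (a) we get $y=\varphi_nx'+d^Y_{n-1}y'$ for some $y'$. Now let $i<n$, and let $\mat{x\\y}$ be killed by $d^K_i$. Then $\varphi_{i+1}x+d^Y_iy=0$ and $d^X_{i+1}x=0$. For $i=n-1$ the second equation follows by applying $d^Y_n$ to the first. Write $x=-d^X_ix'$. Then $d^Y_i(y-\varphi_ix')=0$, so again $y=\varphi_ix'+d^Y_{i-1}y'$. In both cases $\mat{x'\\y'}$ is the required factorisation if $i\geq2$. If $i=1$, we use $x'+d^X_0y'$ instead.

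Next, $d^K_0$ is split monic. By (b) we can write $d^X_0=qd^Y_0=q\varphi_1d^X_0$, so $1=q\varphi_1+rd^X_1$ for some $r$. A retraction is $\mat{-r&q}$ if $n\geq2$, and $q+rd^Y_1$ if $n=1$.

By the first step we can choose $s_n,\dots,s_1$ in turn such that $1=d^K_{i-1}s_i+s_{i+1}d^K_i$ for $1\leq i\leq n$, where $s_{n+1}=0$. Then $d^K_0(1-s_1d^K_0)=0$, so $s_1d^K_0=1$. Thus $K$ is contractible, and $\varphi^\circ$ has a homotopy inverse $\psi$. The morphism $\psi_1\varphi_1-1$ factors through $d^X_1$, which gives $\psi_1d^Y_0=d^X_0$. The morphism $\varphi_n\psi_n-1$ factors through $d^Y_{n-1}$, which gives $d^X_n\psi_n=d^Y_n$. Hence $\psi$ extends to a chain map fixing the ends, and the homotopies extend by zero.
\end{proof}

\begin{lemma}\label{lem:sums}
Distinguished $n$-exangles are closed under isomorphisms, finite direct sums and retracts in the category of attached complexes. Moreover, $\langle\triv_i(A),0\rangle$ is distinguished for $0\leq i\leq n$.
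\end{lemma}

\begin{proof}
Let $\langle Y,\rho\rangle$ be a retract of a distinguished $\langle Z,\zeta\rangle$, with section $\chi$ and retraction $\psi$. Then $\langle Y,\rho\rangle$ is an $n$-exangle. Let $X$ realise $\rho$. Composing a lift $X\to Z$ of $(\chi_0,\chi_{n+1})$ with $\psi$ gives a chain map which fixes the ends, so Lemma \ref{lem:five} applies. This also covers isomorphisms.

For a direct sum, lift the two projections from a realisation of the sum of the extensions, and apply Lemma \ref{lem:five}. For the last claim use (R2) if $i\in\{0,n\}$. Otherwise apply Lemma \ref{lem:five} to $0\to\triv_i(A)$.
\end{proof}

The following form of Gaussian elimination takes the place of \cite[Lemmas 2.1 and 2.2]{Kla22}.

\begin{lemma}\label{lem:cancel}
Let $X$ be a conflation. Suppose that $d^X_i=\mat{u&\beta\\\gamma&\varepsilon}\colon B\oplus P\to B'\oplus Q$ with $u$ invertible, for some $0\leq i\leq n$. Replace $X_i$ by $P$, $X_{i+1}$ by $Q$ and $d^X_i$ by $\varepsilon-\gamma u^{-1}\beta$. Replace the adjacent differentials by the $P$-component of $d^X_{i-1}$ and the restriction of $d^X_{i+1}$ to $Q$. The resulting complex $X'$ is a conflation.
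\end{lemma}

\begin{proof}
The automorphisms $\mat{1&u^{-1}\beta\\0&1}$ of $X_i$ and $\mat{1&0\\-\gamma u^{-1}&1}$ of $X_{i+1}$ make $d^X_i$ diagonal. They give an isomorphism $X\cong\triv_i(B)\oplus X'$. An attached extension is killed by the first and last differentials, so it has no component involving $\triv_i(B)$. Now apply Lemma \ref{lem:sums}.
\end{proof}

\section{The Horseshoe Axiom}

We keep Setup \ref{setup}.

\begin{definition}
Let $W$ and $X$ be complexes. A \emph{twisting} from $X$ to $W$ is a family of morphisms $t_i\colon X_i\to W_{i+1}$, for $0\leq i\leq n$, such that
\[
d^W_{i+1}t_i+t_{i+1}d^X_i=0\qquad(0\leq i\leq n-1).
\]
The \emph{twisted sum} $W\oplus_tX$ has terms $W_i\oplus X_i$ and differentials $\mat{d^W_i&t_i\\0&d^X_i}$. If $\langle W,\theta\rangle$ and $\langle X,\delta\rangle$ are distinguished, we call $t$ \emph{admissible} if there is $\omega\in\EE(X_{n+1},W_0)$ such that
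\[
\Big\langle W\oplus_tX,\ \mat{\theta&\omega\\0&\delta}\Big\rangle
\]
is distinguished.
\end{definition}

\begin{definition}
We consider the following conditions. In the last three, $\langle X,\delta\rangle$ ranges over the distinguished $n$-exangles and $T$ over the objects of $\cC$.
\begin{enumerate}
\item[(H)] Every twisting between distinguished $n$-exangles is admissible.
\item[(L)] If $\theta\in\EE(T,X_0)$ and $d^X_0\theta=0$, then $\theta=\delta c$ for some $c$.
\item[(L$^{\op}$)] If $\theta\in\EE(X_{n+1},T)$ and $\theta d^X_n=0$, then $\theta=a\delta$ for some $a$.
\item[(M)] If $\theta\in\EE(T,X_1)$ and $d^X_1\theta=0$, then $\theta=d^X_0\omega$ for some $\omega$.
\end{enumerate}
We call \ax{H} the \emph{Horseshoe Axiom}.
\end{definition}

Passing to $\cC^{\op}$ only exchanges the roles of $W$ and $X$ in a twisted sum. Hence \ax{H} is self-dual.

Given morphisms $h_i\colon X_i\to W_i$, the matrices $\mat{1&h_i\\0&1}$ form an isomorphism of complexes $W\oplus_tX\to W\oplus_{t'}X$ if and only if
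\begin{equation}\label{eq:homotopy}
t'_i-t_i=h_{i+1}d^X_i-d^W_ih_i\qquad(0\leq i\leq n).
\end{equation}
Transport along such an isomorphism preserves upper triangular extensions and their diagonal entries. By Lemma \ref{lem:sums}, $t$ is then admissible if and only if $t'$ is.

\begin{lemma}\label{lem:twist}
Let $\langle W,\theta\rangle$ and $\langle X,\delta\rangle$ be distinguished.
\begin{enumerate}
\item Each $t_0\colon X_0\to W_1$ with $d^W_1t_0\delta=0$ extends to a twisting. For $t_1$ we may take any morphism with $d^W_1t_0+t_1d^X_0=0$.
\item If two twistings have the same component in degree $0$ and one is admissible, then so is the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A suitable $t_1$ exists because $d^W_1t_0$ kills $\delta$. Suppose $t_0,\dots,t_i$ are given, where $1\leq i<n$. Then $d^W_{i+1}t_id^X_{i-1}=-d^W_{i+1}d^W_it_{i-1}=0$. So $-d^W_{i+1}t_i$ factors through $d^X_i$, which gives $t_{i+1}$.

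(2) Suppose $t_0=t'_0$. We solve \eqref{eq:homotopy}, starting with $h_0=0$ and $h_1=0$. If it holds in degree $i-1$, where $1\leq i\leq n$, then
\[
(t'_i-t_i+d^W_ih_i)d^X_{i-1}=d^W_i(t_{i-1}-t'_{i-1}+h_id^X_{i-1})=d^W_id^W_{i-1}h_{i-1}=0.
\]
Since $d^X_i$ is a weak cokernel of $d^X_{i-1}$, we obtain $h_{i+1}$.
\end{proof}

We first derive the new conditions from \ax{EA1} and \ax{EA2}. For $n$-exangulated categories, \ax{L}, \axop{L} and \ax{M} are known from \cite[Section 3]{HLN21}. The point here is that the dual axioms are not used.

\begin{lemma}\label{lem:L}
Axiom \ax{EA2} implies \ax{L}.
\end{lemma}

\begin{proof}
Let $\langle X,\delta\rangle$ be distinguished with $\delta\in\EE(C,A)$, and let $\theta\in\EE(T,A)$ satisfy $d^X_0\theta=0$. Let $Y$ realise $\rho=\mat{\delta&\theta}\in\EE(C\oplus T,A)$. Write $\iota_C$ and $\iota_T$ for the inclusions into $C\oplus T$, so that $\rho\iota_C=\delta$. The cone of a good lift of $(1,\iota_C)$ realises $d^X_0\rho=0$. Hence $\iota_T$ factors through its last differential, say $\iota_T=\iota_Cc+d^Y_ny$. It follows that $\theta=\rho\iota_T=\delta c$.
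\end{proof}

\begin{lemma}\label{lem:M}
Conditions \ax{EA1} and \ax{L} together imply \axop{L} and \ax{M}.
\end{lemma}

\begin{proof}
Let $f\colon A\to B$ be an inflation and $a\colon A\to A'$ any morphism. By Lemma \ref{lem:sums}, both $\mat{1\\a}$ and $f\oplus1_{A'}$ are inflations. Hence so is their composite $\mat{f\\a}$.

Let $\langle X,\delta\rangle$ be distinguished with $\delta\in\EE(C,A)$. To prove \axop{L}, suppose $\theta\in\EE(C,T)$ satisfies $\theta d^X_n=0$. Let $Z$ realise $\omega=\mat{\delta\\\theta}\in\EE(C,A\oplus T)$, and let $p$ and $q$ be the projections from $A\oplus T$ onto $A$ and $T$. By the first paragraph, $j=\mat{d^Z_0\\p}$ is the inflation of a realisation of some extension $\zeta$. As $d^Z_0\zeta=0$, condition \ax{L} gives $\zeta=\omega c$ for some $c$. Now $\delta c=p\zeta=0$, so $c$ factors through $d^X_n$. Thus $\theta c=0$, and $\zeta=0$. Therefore $q$ factors through $j$, say $q=yd^Z_0+ap$. We obtain $\theta=q\omega=a\delta$.

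To prove \ax{M}, suppose $\theta\in\EE(T,X_1)$ satisfies $d^X_1\theta=0$. Let $i$ be the inflation of a realisation of $\theta$. By \ax{EA1}, the composite $id^X_0$ is the inflation of a realisation of some $\zeta$. Let $e$ be the inflation of a realisation of $d^X_0\zeta$. Since $ed^X_0\zeta=0$, we have $ed^X_0=kid^X_0$ for some $k$. Hence $e=ki+ld^X_1$ for some $l$, and so $e\theta=0$. By \ax{L} we get $\theta=d^X_0\zeta c$ for some $c$.
\end{proof}

\begin{proposition}\label{prop:H}
Conditions \ax{EA2} and \ax{M} together imply \ax{H}.
\end{proposition}

\begin{proof}
Let $t$ be a twisting from $\langle X,\delta\rangle$ to $\langle W,\theta\rangle$. We have $d^W_1t_0\delta=-t_1d^X_0\delta=0$. By \ax{M} there is $\omega$ with $d^W_0\omega=-t_0\delta$. Let $Z$ realise
\[
\xi=\mat{\theta&\omega\\0&\delta}\in\EE(W_{n+1}\oplus X_{n+1},\,W_0\oplus X_0),
\]
and write $\iota_W$ and $\iota_X$ for the inclusions into $Z_{n+1}$.

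We enlarge $W$ to $W'=W\oplus\triv_0(X_0)$, which realises $\xi\iota_W$. Let $f\colon W'\to Z$ be a good lift of $(1,\iota_W)$. Then $M^f$ realises $d^{W'}_0\xi$, and
\[
d^{W'}_0\xi\iota_X=\mat{d^W_0\omega\\\delta}=\mat{-t_0\\1}\delta.
\]
By (R0) there is a chain map $u\colon X\to M^f$ with $u_0=\mat{-t_0\\1}$ and $u_{n+1}=\iota_X$. For $1\leq i\leq n$ write
\[
u_i=\mat{-t'_i\\z_i}\colon X_i\to W_{i+1}\oplus Z_i.
\]
Put $t'_0=t_0$ and $z_{n+1}=\iota_X$. Let $z_0\colon X_0\to Z_0$ be the inclusion, and let $g\colon W\to Z$ be the restriction of $f$. The restriction of $f_1$ to $X_0$ is $d^Z_0z_0$. Thus the chain map equations for $u$ say that $t'$ is a twisting and that
\[
d^Z_iz_i=g_{i+1}t'_i+z_{i+1}d^X_i\qquad(0\leq i\leq n).
\]
So $\varphi_i=\mat{g_i&z_i}$ defines a chain map from $V=W\oplus_{t'}X$ to $Z$, and it fixes the ends.

We check the hypotheses of the dual of Lemma \ref{lem:five}. First, $d^V_0\xi=0$ by the choice of $\omega$. Next, suppose $\mat{p&q}d^V_{i-1}=0$ with $1\leq i\leq n$. Then $p=p'd^W_i$ for some $p'$, and $(q-p't'_i)d^X_{i-1}=0$. Thus $q=p't'_i+q'd^X_i$ for some $q'$, so $\mat{p&q}$ factors through $d^V_i$.

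It remains to factor $d^Z_n=\mat{w\\x}$ through $d^V_n$. From $\xi d^V_n=\xi d^Z_n\varphi_n=0$ we get $\omega d^X_n=-\theta t'_n$. From $\xi d^Z_n=0$ we get $\delta x=0$ and $\theta w+\omega x=0$. Write $x=d^X_nx'$. Then $\theta(w-t'_nx')=0$, so $w=d^W_nw'+t'_nx'$ for some $w'$, as required.

Hence $\langle V,\xi\rangle$ is distinguished and $t'$ is admissible. By Lemma \ref{lem:twist}(2), so is $t$.
\end{proof}

We now go in the other direction and recover the axioms from \ax{H}.

\begin{proposition}\label{prop:cone}
Conditions \ax{H} and \ax{L} together imply \ax{EA2}.
\end{proposition}

\begin{proof}
Let $\langle X,\rho c\rangle$ and $\langle Y,\rho\rangle$ be distinguished, and let $U$ realise $\nu=d^X_0\rho$. Then $U_0=X_1$ and $d^X_1\nu=0$. By Lemma \ref{lem:twist}(1) there is a twisting $t$ from $U$ to $X$ with $t_0=-1$. By \ax{H}, the complex $X\oplus_tU$ realises an extension $\xi=\mat{\rho c&\omega\\0&\nu}$.

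The first differential kills $\xi$, so $d^X_0\omega=\nu=d^X_0\rho$. By \ax{L} we have $\omega=\rho+\rho ce$ for some $e$. Apply \eqref{eq:homotopy} with $h_{n+1}=e$ and all other $h_i$ zero. This leaves $t_0$ unchanged and replaces $\omega$ by $\rho$. We may therefore assume $\omega=\rho$.

Now $\mat{1&0}\xi=\rho\mat{c&1}$. By (R0) there is a chain map $X\oplus_tU\to Y$ with components $\mat{f_i&z_i}$, where
\[
f_0=1,\qquad z_0=0,\qquad f_{n+1}=c,\qquad z_{n+1}=1.
\]
Then $f\colon X\to Y$ is a lift of $(1,c)$, and $d^Y_iz_i=f_{i+1}t_i+z_{i+1}d^U_i$ for $0\leq i\leq n$. Put $M=M^f$. These equations and the twisting equations show that
\[
u_0=1,\qquad u_i=\mat{-t_i\\z_i}\quad(1\leq i\leq n),\qquad u_{n+1}=1
\]
is a chain map $U\to M$. We check the hypotheses of Lemma \ref{lem:five}.

For (a), we have $\nu d^M_n=d^X_0\mat{\rho c&\rho d^Y_n}=0$. Suppose $d^M_i\mat{x\\y}=0$ with $1\leq i\leq n$. If $i<n$, then $d^X_{i+1}x=0$. If $i=n$, then $\rho cx=-\rho d^Y_ny=0$. In both cases $x=-d^X_ix'$ for some $x'$. It follows that $d^Y_i(y-f_ix')=0$, so $y=f_ix'+d^Y_{i-1}y'$ for some $y'$. Thus $\mat{x\\y}$ factors through $d^M_{i-1}$, by means of $\mat{x'\\y'}$ if $i\geq2$ and of $x'+d^X_0y'$ if $i=1$.

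For (b), the equation $d^U_0d^X_0\rho=0$ gives $d^U_0d^X_0=qd^Y_0=qf_1d^X_0$ for some $q$. Hence $d^U_0=qf_1+rd^X_1=\mat{-r&q}d^M_0$ for some $r$.

We conclude that $M^f$ realises $\nu$.
\end{proof}

\begin{proposition}\label{prop:comp}
Conditions \ax{H} and \axop{EA2} together imply \ax{EA1}.
\end{proposition}

\begin{proof}
Let $f\colon A\to B$ and $g\colon B\to D$ be inflations, and let $X$ be a conflation with $d^X_0=f$. We enlarge $g$. Apply \axop{EA2} to a conflation with inflation $g$ and to the morphism $d^X_1\colon B\to X_2$. The resulting cocone is a conflation $Y$ with
\[
d^Y_0=\mat{g\\d^X_1}\colon B\to D\oplus X_2.
\]
By Lemma \ref{lem:twist}(1) there is a twisting $t$ from $Y$ to $X$ with $t_0=1_B$ and $t_1=\mat{0&-1}\colon D\oplus X_2\to X_2$. By \ax{H}, the complex $X\oplus_tY$ is a conflation. Its inflation is
\[
\mat{f&1\\0&g\\0&d^X_1}\colon A\oplus B\to B\oplus D\oplus X_2.
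\]
Cancel the entry $1_B$ by Lemma \ref{lem:cancel}. As $d^X_1f=0$, we obtain a conflation which begins with
\[
A\xrightarrow{\mat{-gf\\0}}D\oplus X_2\xrightarrow{\mat{t_1\\d^Y_1}}X_2\oplus Y_2.
\]
The entry of the second map from $X_2$ to $X_2$ is $-1$. Cancelling it as well shows that $-gf$ is an inflation. By Lemma \ref{lem:sums}, so is $gf$.
\end{proof}

\section{The axioms of \texorpdfstring{$n$}{n}-exangulated categories}

The first part of Theorem \ref{C} now follows by combining the results of the previous section.

\begin{theorem}\label{thm:main}
For an exact realisation $(\cC,\EE,\fs)$ the following are equivalent.
\begin{enumerate}
\item It is $n$-exangulated.
\item It satisfies \ax{EA1} and \ax{EA2}.
\item It satisfies \axop{EA1} and \axop{EA2}.
\item It satisfies \ax{H}, \ax{L} and \axop{L}.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). Lemma \ref{lem:L} gives \ax{L}, Lemma \ref{lem:M} gives \axop{L} and \ax{M}, and Proposition \ref{prop:H} gives \ax{H}. So (4) holds.

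Assume (4), which is self-dual. Proposition \ref{prop:cone} and its dual give \ax{EA2} and \axop{EA2}. Proposition \ref{prop:comp} and its dual then give \ax{EA1} and \axop{EA1}. So (1) holds. The equivalence with (3) follows by duality.
\end{proof}

\begin{remark}
Condition (4) passes directly to an $n$-extension closed additive subcategory, because a twisted sum of complexes with terms in the subcategory again has its terms there. This gives another proof of \cite[Theorem 3.3]{Kla22}.
\end{remark}

To see that the pairing of the axioms matters, we need three examples.

\begin{example}\label{ex:sub}
Let $R=\ZZ/4$. By Bergh--Jasso--Thaule \cite{BJT16}, the category $\cC$ of finitely generated free $R$-modules, with the identity as suspension, has an $(n+2)$-angulation containing
\[
R\xrightarrow{2}R\xrightarrow{2}\cdots\xrightarrow{2}R.
\]
By \cite[Proposition 4.5]{HLN21} this makes $\cC$ an $n$-exangulated category with $\EE=\Hom_R$.

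Restrict the realisation to the subfunctor $\FF=2\EE$. The result is an exact realisation. It satisfies \ax{EA2} and \axop{EA2}, because $\FF$ is stable under multiplication by morphisms on both sides. The map $2\colon R\to R$ is an inflation for $\FF$. If its square $0\colon R\to R$ were the inflation belonging to some $\delta\in\FF(C,R)$, then $2\delta=0$ would force $2\colon R\to R$ to factor through zero. Hence \ax{EA1} fails.
\end{example}

\begin{example}\label{ex:vect}
Let $k$ be a field and let $\cB$ be the category of finite-dimensional vector spaces. Consider the following two choices of a category $\cA$ and a functor $F\colon\cA\to\cB$.
\begin{enumerate}
\item[(a)] $\cA=\cB$ and $FA=A\oplus A$.
\item[(b)] $\cA$ is the category of pairs $(V',V)$, with $V\in\cB$ and $V'\subseteq V$ a subspace, and $F(V',V)=V$. Morphisms are linear maps which respect the subspaces.
\end{enumerate}
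Put $\cC=\cA\times\cB$ and $\EE\big((A',B'),(A,B)\big)=\Hom_k(B',FA)$. In Calculation \ref{calc} we construct an exact realisation of $\EE$. In case (a) it satisfies \ax{EA1} and \axop{EA1} but not \ax{EA2}. In case (b) it satisfies \axop{EA1} and \ax{EA2} but not \axop{EA2}.
\end{example}

\begin{theorem}\label{thm:sharp}
Fix $n\geq1$. A subset of the four axioms forces every exact realisation to be $n$-exangulated if and only if it contains both \ax{EA1} and \ax{EA2}, or both \axop{EA1} and \axop{EA2}.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}. Any other subset lies in one of the four remaining pairs. These pairs are ruled out by Example \ref{ex:sub}, Example \ref{ex:vect}(a), Example \ref{ex:vect}(b) and the dual of the last.
\end{proof}

\section{The axioms of extriangulated categories}

In this section $n=1$. Following \cite{KLW21}, we call $(\cC,\EE,\fs)$ \emph{pre-extriangulated} if it satisfies \ax{ET1}, \ax{ET2}, \ax{ET3} and \axop{ET3} of \cite[Definition 2.12]{NP19}. We use two known facts.
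\begin{itemize}
\item A pre-extriangulated category is an exact realisation satisfying \ax{L} and \axop{L}. The required exact sequences are \cite[Proposition 3.3]{NP19}, and the two notions of equivalent conflations agree by \cite[Lemma 4.1]{HLN21}.
\item A triple is extriangulated if and only if it is $1$-exangulated \cite[Proposition 4.3]{HLN21}.
\end{itemize}

We recall the axiom in question.
\begin{enumerate}
\item[(ET4)] Let $A\xrightarrow{f}B\xrightarrow{f'}D$ realise $\alpha$ and let $B\xrightarrow{g}C\xrightarrow{g'}G$ realise $\beta$. Then there are a conflation $A\xrightarrow{gf}C\xrightarrow{h}E$ realising some $\xi$, and a conflation $D\xrightarrow{d}E\xrightarrow{e}G$ realising $f'\beta$, such that
\[
hg=df',\qquad eh=g',\qquad\xi d=\alpha,\qquad f\xi=\beta e.
\]
\end{enumerate}

The shifted octahedra \ax{ET4-1}, \dots, \ax{ET4-4} are stated in \cite[Section 2.2]{KLW21}, and they hold in every extriangulated category. Axiom \ax{ET4-4} is the statement of \cite[Proposition 3.17]{NP19}. We need only two of its consequences.
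\begin{enumerate}
\item[(i)] It implies \ax{EA2}. Indeed, it implies the dual of \ax{ET4-2} by \cite[Lemma 3.6 and Theorem 1.1]{KLW21}, and this dual is \ax{EA2} for $n=1$.
\item[(ii)] Let $X$ be a conflation and let $g\colon X_1\to B$ be the inflation of a realisation of $\theta$. If $d^X_1=hg$ for a deflation $h$, then $\theta=d^X_0\omega$ for some $\omega$. This is part of the conclusion of \ax{ET4-4}.
\end{enumerate}

\begin{theorem}\label{thm:extri}
For a pre-extriangulated category the following are equivalent.
\begin{enumerate}
\item It is extriangulated.
\item It satisfies \ax{ET4}.
\item It satisfies \axop{ET4}.
\item It satisfies \ax{ET4-4}.
\item It satisfies \ax{H}.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) implies (2), (3) and (4). Statement (5) implies (1) by Theorem \ref{thm:main}. As (5) is self-dual, it remains to deduce it from (2) and from (4).

Assume (2), and let $t$ be a twisting from $\langle X,\delta\rangle$ to $\langle W,\theta\rangle$. By Lemma \ref{lem:sums} we have conflations
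\begin{gather*}
W_0\oplus X_0\xrightarrow{f=\mat{d^W_0&0\\0&1}}W_1\oplus X_0\xrightarrow{f'=\mat{d^W_1&0}}W_2,\\
W_1\oplus X_0\xrightarrow{g=\mat{1&t_0\\0&d^X_0}}W_1\oplus X_1\xrightarrow{g'=\mat{0&d^X_1}}X_2,
\end{gather*}
which realise $\alpha=\mat{\theta\\0}$ and $\beta=\mat{-t_0\delta\\\delta}$. The second is isomorphic to $\triv_0(W_1)\oplus X$. The composite $gf$ is the first differential of $W\oplus_tX$.

Apply \ax{ET4}. Since $f'\beta=-d^W_1t_0\delta=t_1d^X_0\delta=0$, we may take $E=W_2\oplus X_2$, with $d$ and $e$ the canonical inclusion and projection. The equations $hg=df'$ and $eh=g'$ give
\[
h=\mat{d^W_1&t'_1\\0&d^X_1}
\]
for some $t'_1$. The pair $(t_0,t'_1)$ is a twisting because $hgf=0$. The equations $\xi d=\alpha$ and $f\xi=\beta e$ show that $\xi$ has first column $\mat{\theta\\0}$ and second row $\mat{0&\delta}$. Hence $(t_0,t'_1)$ is admissible, and so is $t$ by Lemma \ref{lem:twist}(2).

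Assume (4). By (i) and Proposition \ref{prop:H} it suffices to prove \ax{M}. Let $X$ be a conflation and let $\theta\in\EE(T,X_1)$ satisfy $d^X_1\theta=0$. Let $g\colon X_1\to B$ be the inflation of a realisation of $\theta$. Then $d^X_1=hg$ for some $h\colon B\to X_2$. We enlarge $B$ to $B\oplus X_1$. By \ax{EA2}, the map $\mat{h&d^X_1}$ is a deflation, being the last differential of a distinguished cone. By Lemma \ref{lem:sums}, the map $\mat{g\\0}$ is the inflation of a realisation of $\mat{\theta&0}\in\EE(T\oplus X_1,X_1)$. The composite of these two maps is $d^X_1$. So (ii) gives $\mat{\theta&0}=d^X_0\omega$, and restriction to $T$ proves \ax{M}.
\end{proof}

\begin{proposition}\label{prop:shifted}
There is a pre-extriangulated category which satisfies \ax{ET4-1}, \ax{ET4-2} and \ax{ET4-3} but not \ax{ET4}.
\end{proposition}

\begin{proof}
Take the subfunctor $\FF\subseteq\EE$ of Example \ref{ex:sub} with $n=1$. Axioms \ax{ET1} to \axop{ET3} pass to additive subfunctors. In each of the three shifted octahedra, every conflation in the conclusion realises a pushout or pullback of an extension from the hypothesis. Hence these three axioms pass from $\EE$ to $\FF$ as well. Axiom \ax{ET4} fails because inflations are not closed under composition.
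\end{proof}

\section{The axioms of triangulated categories}

Let $\cC$ be a \emph{pretriangulated} category with suspension $\Sigma$, that is, assume Verdier's axioms (TR1), (TR2) and (TR3). Put $\EE(C,A)=\cC(C,\Sigma A)$. Realise $\delta$ by the first two maps of a distinguished triangle whose third map is $\delta$. This gives a pre-extriangulated category, as in \cite[Proposition 3.22]{NP19}; the verification uses only (TR1) to (TR3). For this structure, \ax{ET4} is the octahedral axiom.

\begin{definition}\label{def:33}
We say that $\cC$ satisfies the \emph{$3\times3$ Lemma} if every commutative square is the upper left square of a diagram
\[
\begin{tikzcd}
A\ar[r]\ar[d,"a"']&B\ar[r]\ar[d,"b"']&C\ar[r]\ar[d]&\Sigma A\ar[d]\\
A'\ar[r]\ar[d]&B'\ar[r]\ar[d]&C'\ar[r]\ar[d]&\Sigma A'\ar[d]\\
A''\ar[r]\ar[d]&B''\ar[r]\ar[d]&C''\ar[r]\ar[d]&\Sigma A''\ar[d]\\
\Sigma A\ar[r]&\Sigma B\ar[r]&\Sigma C\ar[r]&\Sigma^2A
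\end{tikzcd}
\]
with the following properties. The first three rows and the first three columns are distinguished triangles. The last row and column are the suspensions of the first. The lower right square anticommutes, and the other eight squares commute.

The \emph{weak $3\times3$ Lemma} asks for such a diagram only when $a$ and $b$ are split monomorphisms, and it imposes no condition on the three bottom squares.
\end{definition}

\begin{theorem}\label{thm:tri}
For a pretriangulated category the following are equivalent.
\begin{enumerate}
\item The octahedral axiom holds.
\item The $3\times3$ Lemma holds.
\item The weak $3\times3$ Lemma holds.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is \cite[Proposition 1.1.11]{BBD82}, and (2) clearly implies (3). Assume (3). By Theorem \ref{thm:extri} it suffices to prove \ax{H}.

Let $t$ be a twisting from $\langle X,\delta\rangle$ to $\langle W,\theta\rangle$, and put $V=W\oplus_tX$. Write $\iota_i\colon W_i\to V_i$ and $\pi_i\colon V_i\to X_i$ for the canonical maps. Apply (3) to the square with horizontal maps $d^W_0$, $d^V_0$ and vertical maps $\iota_0$, $\iota_1$.

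Two distinguished triangles with the same first map are isomorphic by an isomorphism which is the identity on the first two objects. We may therefore take the first two columns to be the split triangles $W_i\to V_i\to X_i\to\Sigma W_i$. As $\pi_0$ is epic, the third row then begins with $d^X_0$. Replacing the objects $C$ and $C''$ of Definition \ref{def:33} by isomorphic ones, we obtain a commutative diagram
\[
\begin{tikzcd}[column sep=large]
W_0\ar[r,"d^W_0"]\ar[d,"\iota_0"']&W_1\ar[r,"d^W_1"]\ar[d,"\iota_1"']&W_2\ar[r,"\theta"]\ar[d,"c"']&\Sigma W_0\ar[d,"\Sigma\iota_0"]\\
V_0\ar[r,"d^V_0"]\ar[d,"\pi_0"']&V_1\ar[r,"g"]\ar[d,"\pi_1"']&Z\ar[r,"\xi"]\ar[d,"p"']&\Sigma V_0\ar[d,"\Sigma\pi_0"]\\
X_0\ar[r,"d^X_0"]&X_1\ar[r,"d^X_1"]&X_2\ar[r,"\delta"]&\Sigma X_0.
\end{tikzcd}
\]
Its rows are distinguished, and $c$ and $p$ are the first two maps of a distinguished triangle.

We claim that $c$ is monic. Let $w\colon T\to W_2$ satisfy $cw=0$. Then $(\Sigma\iota_0)\theta w=\xi cw=0$, so $\theta w=0$ and $w=d^W_1w_1$ for some $w_1$. Now $g\iota_1w_1=cw=0$. Hence $\iota_1w_1=d^V_0\mat{w_0\\x_0}$ for some $w_0$ and $x_0$, that is,
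\[
w_1=d^W_0w_0+t_0x_0\qquad\text{and}\qquad d^X_0x_0=0.
\]
The twisting equation gives
\[
w=d^W_1t_0x_0=-t_1d^X_0x_0=0,
\]
which proves the claim.

A distinguished triangle whose first map is monic splits. So we may assume that $Z=W_2\oplus X_2$, with $c$ and $p$ the canonical inclusion and projection. The four squares containing $Z$ now say that
\[
g=\mat{d^W_1&t'_1\\0&d^X_1}\qquad\text{and}\qquad\xi=\mat{\theta&\omega\\0&\delta}
\]
for some $t'_1$ and $\omega$. As $gd^V_0=0$, the pair $(t_0,t'_1)$ is a twisting. It is admissible because the middle row is distinguished. By Lemma \ref{lem:twist}(2), the twisting $t$ is admissible too.
\end{proof}

\begin{corollary}
The $3\times3$ Lemma does not follow from \textup{(TR1)}, \textup{(TR2)} and \textup{(TR3)}. For any field $k$, it fails for some pretriangulated structure on the stable module category of $k[x]/(x^6)$.
\end{corollary}

\begin{proof}
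By \cite[Corollary 1.2]{CILLSZ26}, this category has a pretriangulated structure which violates the octahedral axiom. Apply Theorem \ref{thm:tri}.
\end{proof}

\appendix
\section{Calculations}

\begin{calculation}\label{calc}
The functors $\EE$ of Example \ref{ex:vect} have exact realisations with the stated properties.
\end{calculation}

\begin{proof}
We regard $\cA$ and $\cB$ as subcategories of $\cC$, which is idempotent complete. For $A\in\cA$ and $B\in\cB$, call $\delta\colon B\to FA$ \emph{reduced} if it is injective and no nonzero morphism $a$ out of $A$ satisfies $a\delta=0$. In this case the complex
\[
S(A,B)\colon\qquad A\to0\to\cdots\to0\to B
\]
forms an $n$-exangle with $\delta$.

\emph{The realisation.} Every extension $\delta$ is isomorphic to the direct sum of a reduced extension and a zero extension. To see this, first split off the kernel of $\delta$. In case (a), next split off a complement of the sum of the images of its two components. In case (b), split off a complement $U'$ of its image $U\subseteq V$, chosen so that $V'=(U\cap V')\oplus(U'\cap V')$. Hence $\delta$ belongs to an $n$-exangle isomorphic to
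\[
S(A,B)\oplus\triv_0(P)\oplus\triv_n(Q)
\]
with $P,Q\in\cC$.

Morphisms of extensions lift between such $n$-exangles, as can be checked on summands. Between two summands of type $S$, take the zero map in the middle degrees. If one of the summands is trivial, use condition (2) in the definition of an $n$-exangle. By Lemma \ref{lem:five}, the equivalence class $\fs(\delta)$ of the displayed complex is therefore well defined. Conditions (R0) and (R1) are preserved under equivalence, and (R2) is clear. So $\fs$ is an exact realisation.

\emph{The conflations.} Each conflation is homotopy equivalent, as a complex, to some $S(A,B)$. The latter has zero differentials, so it is a direct summand of the conflation with contractible complement. A bounded contractible complex over $\cC$ is a sum of trivial complexes. Together with Lemma \ref{lem:sums}, this describes the conflations up to isomorphism. They are the direct sums of trivial complexes and a complex $S(A,B)$ for which a reduced extension $B\to FA$ exists.

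\emph{Compositions.} Every $B\in\cB$ is the source of a reduced extension. In case (a) take $\mat{1\\0}\colon B\to FB$, and in case (b) take the identity $B\to F(0,B)$. Thus the deflations are exactly the morphisms whose $\cA$-component is split epic, and \axop{EA1} holds in both cases. In case (a), the identity of $FA$ is reduced for every $A$. Thus the inflations are exactly the morphisms whose $\cB$-component is injective, and \ax{EA1} holds.

\emph{Case \textup{(a)}.} Consider the reduced extension $\delta=\mat{1\\0}\colon k\to Fk$. Its inflation is zero, but $\mat{0\\1}$ is not of the form $\delta c$. So \ax{L} fails, and \ax{EA2} fails by Lemma \ref{lem:L}.

\emph{Case \textup{(b)}.} A twisting from $X$ to $W$ is a chain map from $X$ to the shift of $W$. There is no nonzero twisting between two complexes of type $S$. Hence every twisting between conflations is null-homotopic. By \eqref{eq:homotopy} and Lemma \ref{lem:sums} it is admissible, so \ax{H} holds.

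A reduced extension $\delta\colon B\to F(V',V)$ is bijective. Otherwise the projection to $(V/U,V/U)$, where $U$ is the image of $\delta$, would be a nonzero morphism killing $\delta$. Thus \ax{L} holds for the complexes of type $S$. It also holds for trivial complexes and is preserved by direct sums. Proposition \ref{prop:cone} now gives \ax{EA2}.

Finally, let $\delta\colon k\to F(k,k)$ and $\theta\colon k\to F(0,k)$ be the identity maps. The deflation of $S((k,k),k)$ is zero. There is no nonzero morphism $(k,k)\to(0,k)$ in $\cA$, so $\theta$ is not of the form $a\delta$. Hence \axop{L} fails, and \axop{EA2} fails by the dual of Lemma \ref{lem:L}.
\end{proof}

\end{document}
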